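# Optimal emission orderings for RHG lattices and random photonic graph states

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum emitters can prepare any photonic graph state deterministically, but the number of emitters depends on the order in which the photons are emitted. The minimum over all orders is the linear rank-width of the graph. Revis et al. recently proposed heuristics for this minimization and benchmarked them on Erdős–Rényi graphs and Raussendorf–Harrington–Goyal (RHG) lattices. We determine the optimum for both families. An RHG lattice of $a\times b\times c$ cells, with $a\le b\le c$, needs exactly $2ab+a+b-\lfloor t^2/2\rfloor$ emitters, where $t=\max(0,a+b-c)$, and an explicit ordering attains this number. This lowers the best reported count for six of the nineteen benchmark lattices and proves the other thirteen optimal. For $G(n,p)$ with any fixed $0<p<1$, the optimum is $n/2-\sqrt{n/2}+O(\log n)$ with high probability. The best possible reduction relative to a random ordering is therefore $(1+o(1))\sqrt{2/n}$.

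## I. Introduction

Graph states [1] are the resource consumed by measurement-based quantum computation. Linear optics has no deterministic entangling gate, so an attractive way to produce them is to let a few interacting matter qubits emit the photons one at a time [2]. These emitters are expensive, and one wants to use as few as possible.

Li, Economou and Barnes [3] found the minimum number of emitters for a given emission ordering. Later work reduced the number of gates between emitters [4,5]. Optimizing the ordering itself amounts to computing the linear rank-width, which is NP-hard in general [3]. Revis, Ottink, Emeriau and Hilaire [6] developed four heuristics for this task. They reported reductions of up to 30% on random graphs, and the lowest emitter counts we know of for RHG lattices [7]. A heuristic gives only upper bounds, so their work leaves open how much more can be gained.

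Here we answer this question for both families. For RHG lattices we give a closed-form ordering and prove that it is optimal for every size. For random graphs of fixed density we find the optimal saving over a random ordering, with its leading constant.

Several ingredients come from graph theory. Compression is a classical tool for isoperimetric problems [8], and diagonal sweeps are optimal for the bandwidth and pathwidth of three-dimensional grids [9,10]. Those results count boundary vertices. They do not give tight lower bounds on cut-rank, where rows can cancel modulo two, and Jelínek needed a separate argument to find the rank-width of the square grid [11]. Our main new tool is a compression theorem for the cut-rank of any foliated Calderbank–Shor–Steane (CSS) code [12].

For random graphs, Lee, Lee and Oum [13] showed that the ordinary rank-width is $\lceil n/3\rceil-O(1)$. Their union bound, applied to a balanced cut, also shows that the linear rank-width is at least $n/2-O(\sqrt n)$. We prove that a saving of order $\sqrt n$ is attained, and we determine its constant.

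Section II fixes notation and Section III presents two ordering procedures. Section IV treats random graphs, and Section V treats RHG lattices and other foliated codes. Section VI concludes. Three proofs are deferred to the appendices.

## II. Preliminaries

### A. Graph theory

Linear algebra is over $\mathbb F_2$ and logarithms are to base two. For a matrix $H$, we write $H[A,B]$ for the submatrix with rows $A$ and columns $B$. A bar denotes the complement of a set.

**Definition 1 (Linear rank-width).** Let $G=(V,E)$ have adjacency matrix $\Gamma$. The *cut-rank* of $S\subseteq V$ is $\operatorname{cutrk}(S)=\operatorname{rank}\Gamma[S,\bar S]$. The *width* of an ordering of $V$ is the largest cut-rank of a prefix. The *linear rank-width* $\operatorname{lrw}(G)$ is the smallest width of an ordering.

### B. Photonic graph state generation

The graph state of $G$ is $|G\rangle=\prod_{uv\in E}CZ_{uv}|+\rangle^{\otimes |V|}$. We use the following result of Ref. [3]: when photons interact with nothing after their emission, the minimum number of emitters that produces $|G\rangle$ in a given order equals the width of that ordering. The overall minimum is thus $\operatorname{lrw}(G)$. Local complementation preserves cut-rank [1], so our lower bounds also cover the edge-reduction preprocessing of Ref. [6].

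### C. Foliated codes

**Definition 2 (Foliated graph [12]).** Let $H_0,H_1$ be binary matrices with a common column set $\Omega$, where $|\Omega|=N$ and $H_0H_1^T=0$. Put $H_z=H_{z\bmod 2}$. The foliated graph has layers $z=0,\dots,2c$. Layer $z$ contains a *data qubit* $(e,z)$ for each $e\in\Omega$ and a *check* for each row of $H_z$. A check is adjacent to the data qubits of its layer in the support of its row, and $(e,z)$ is adjacent to $(e,z+1)$.

A *line* consists of all copies of one data qubit, or all copies of one check. For a vertex set $S$, let $E_z\subseteq\Omega$ be its data qubits in layer $z$, and let $X_z$ be its checks in layer $z$. We call $S$ *sorted* if it occupies the lowest positions of every line, that is, $E_z\supseteq E_{z+1}$ and $X_z\supseteq X_{z+2}$ for all $z$.

**Definition 3 (RHG lattice).** The graph $\mathrm{RHG}(a,b,c)$ has as vertices the integer points of $[0,2a]\times[0,2b]\times[0,2c]$ with one or two odd coordinates. Points at distance one are adjacent.

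These points are the edges and faces of an $a\times b\times c$ block of cubes, as in Ref. [6]. The graph is foliated along the $z$ axis. Here $\Omega$ is the set of points $(x,y)$ with $x+y$ odd, so
$$N=2ab+a+b.$$
The matrices $H_0$ and $H_1$ are the face–edge and vertex–edge incidence matrices of the planar $a\times b$ grid. The graph is foliated in the same way along $x$ and along $y$.

## III. Algorithms

### A. `line_sort`

The first procedure takes any ordering of a foliated graph. Whenever that ordering visits a line for the $i$-th time, the procedure emits the $i$-th lowest qubit of the line instead. Each prefix $S$ is thereby replaced by the sorted set $S^\downarrow$ that has the same number of qubits on every line.

**Theorem 1.** In a foliated graph, $\operatorname{cutrk}(S^\downarrow)\le\operatorname{cutrk}(S)$ for every vertex set $S$.

The proof is in Appendix A. Thus `line_sort` can be applied to the output of any heuristic without increasing the width. In particular, some optimal ordering has only sorted prefixes.

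### B. Cuts of sorted sets

For a set $S$, define
$$\rho_z^+=\operatorname{rank}H_z[\bar X_z,E_z],\qquad \rho_z^-=\operatorname{rank}H_z[X_z,\bar E_z],\qquad \rho_z=\rho_z^++\rho_z^-,$$
$$\mu_z=|E_z|-\rho_z^+,\qquad \bar\mu_z=|\bar E_z|-\rho_z^-.$$
Then $\mu_z+\bar\mu_z=N-\rho_z$. The number $\mu_z$ is the dimension of the space of vectors $g$ supported in $E_z$ with $H_zg$ supported in $X_z$. The same description holds for $\bar\mu_z$ with the complements. Hence adding a qubit to $S$ raises $\mu_z$ by at most one and lowers $\bar\mu_z$ by at most one.

If $S$ is sorted, every edge from $S$ to $\bar S$ stays in its layer or goes one layer up. The cut matrix is then block diagonal. For $0\le z<2c$, one block has rows $E_z,X_{z+1}$ and columns $\bar X_z,\bar E_{z+1}$, and equals
$$
\begin{pmatrix}
H_z[\bar X_z,E_z]^T & I[E_z,\bar E_{z+1}]\\
0& H_{z+1}[X_{z+1},\bar E_{z+1}]
\end{pmatrix}. \tag{1}
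$$
Call its rank $\gamma_z$. The two remaining blocks have ranks $\gamma_{-1}=\rho_0^-$ and $\gamma_{2c}=\rho_{2c}^+$. Therefore $\operatorname{cutrk}(S)=\sum_{z=-1}^{2c}\gamma_z$, and for $0\le z<2c$,
$$\gamma_z\ge\rho_z^++\rho_{z+1}^-,\qquad \gamma_z\ge|E_z|-|E_{z+1}|. \tag{2}$$

**Lemma 2.** Let $S$ be sorted.

(a) For $0\le l\le r\le 2c$,
$$\operatorname{cutrk}(S)\ge N-\bar\mu_l-\mu_r+\sum_{z<l}\rho_z+\sum_{z>r}\rho_z .$$

(b) If $H_z[\bar X_z,E_{z+1}]=0$ and $H_{z+1}[X_{z+1},\bar E_z]=0$ for all $0\le z<2c$, then
$$\operatorname{cutrk}(S)=N-\bar\mu_0-\mu_{2c}.$$

*Proof.* For (a), use the second bound in Eq. (2) when $l\le z<r$, and the first bound otherwise.

For (b), put $D=E_z\setminus E_{z+1}$. In the block (1), the rows $E_{z+1}$ and the columns $\bar E_z$ vanish. Pivoting on the identity indexed by $D$ leaves $H_{z+1}[X_{z+1},D]\,H_z[\bar X_z,D]^T$. By hypothesis, the coordinates outside $D$ would contribute nothing to this product. It is therefore a submatrix of $H_{z+1}H_z^T=0$. So $\gamma_z=|D|$, and the sum over $z$ telescopes. ∎

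### C. `diagonal_sweep`

The second procedure orders $\mathrm{RHG}(a,b,c)$, with $a\le b\le c$, by the following rule:

> Emit the qubits by increasing $x+y+z$. Break ties by increasing $z$, and break the remaining ties arbitrarily.

**Proposition 3.** This ordering has width at most $N-\lfloor t^2/2\rfloor$, where $t=\max(0,a+b-c)$.

*Proof.* Every prefix $S$ is sorted. Consider a check in layer $z$ and an adjacent data qubit $(e,z)$. The check is emitted after $(e,z-1)$ and before $(e,z+1)$, whenever these exist. So Lemma 2(b) applies, and it remains to show that $\bar\mu_0+\mu_{2c}\ge\lfloor t^2/2\rfloor$. We may assume $t=a+b-c>0$. Note that $t\le a$.

Suppose that $S$ contains all qubits of the top layer with $x+y<\sigma$, where $0\le\sigma\le2a$. Write $\sigma=2i$ or $\sigma=2i+1$. Then $S$ contains the $i(i+1)$ data qubits of that layer with $x+y\le 2i-1$. It also contains all checks adjacent to them, except possibly $i$ checks when $\sigma=2i$. Hence
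$$\mu_{2c}\ge\lfloor\sigma^2/4\rfloor. \tag{3}$$
The reflected statement holds for $\bar S$ and $\bar\mu_0$.

Choose $s$ such that $S$ contains all qubits with $x+y+z<s$ and none with $x+y+z>s$. The hypothesis of Eq. (3) holds at the top with $\sigma=s-2c$, and at the bottom with $\sigma'=2a+2b-s$, apart from the range restriction. We have $\sigma+\sigma'=2t$.

If one of the two exceeds $2t$, we apply Eq. (3) with $2t$ in its place and obtain at least $t^2$. Otherwise both lie in $[0,2t]$, and
$$\bar\mu_0+\mu_{2c}\ge\lfloor\sigma^2/4\rfloor+\lfloor\sigma'^2/4\rfloor\ge(t^2-1)/2.$$
The left side is an integer, so it is at least $\lfloor t^2/2\rfloor$. ∎

## IV. Random Graphs

We now find how far any ordering method can go on Erdős–Rényi graphs. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$. Constants may depend on $p$.

**Theorem 4.** For every fixed $p\in(0,1)$, w.h.p.
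$$\operatorname{lrw}(G(n,p))=\frac n2-\sqrt{\frac n2}+O(\log n).$$

The constant has a simple origin. Keeping the width at $(n-m)/2$ while the $m$ central photons are emitted imposes $\binom m2$ binary conditions. There are about $2^n$ ways to choose which other photons come first. The two effects balance at $m\approx\sqrt{2n}$.

Put $q=\max(p,1-p)$ and $\eta=|1-2p|$. Let $h_2$ be the binary entropy, and fix $\delta\in(0,1/2)$ with $2^{h_2(\delta)}q^{1/3}<1$. We use two standard facts about a vector with independent Bernoulli($p$) entries.

* **(F1)** Any $k$ independent linear forms take prescribed values with probability at most $q^k$. To see this, condition on all but $k$ pivot coordinates (cf. Ref. [13]).
* **(F2)** Suppose every nontrivial combination of $k$ forms has Hamming weight above $\ell$. Then they take prescribed values with probability $2^{-k}(1+\zeta)$, where $|\zeta|\le2^k\eta^\ell$. This is Fourier inversion, since a form of weight $j$ has bias $\eta^j$.

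Put $s=\lceil\log n\rceil$. Applying (F1) to the first $w-s$ rows shows that a $w\times w$ Bernoulli matrix satisfies
$$\Pr[\operatorname{rank}<w-s]\le\sum_{j>s}q^j=o(1). \tag{4}$$
Below, $m\equiv n \pmod 2$ and $w=(n-m)/2$.

### A. Lower bound

For a constant $d$, let $\mathcal P$ be the following property: for every $P\subseteq V$ with $|P|\ge n/3$, the kernel of $\Gamma[P,\bar P]$ does not contain $d$ independent vectors of weight at most $\delta n$. By (F1), $\mathcal P$ fails with probability at most $2^n(2^{h_2(\delta)}q^{1/3})^{dn}$. Fix $d$ so that this is $o(1)$.

Take $m=\sqrt{2n}+3\log n+O(1)$. Fix an ordering, label its vertices $1,\dots,n$, and put $Q_i=\{v:v>w+i\}$ for $1\le i\le m$. Suppose that the $m$ cuts defined by the $Q_i$ all have rank at most $w$.

The matrix of the $i$-th cut has $w+i$ rows, so at least $i$ of its rows lie in the span of the rows preceding them. We can therefore choose distinct vertices $u_1,\dots,u_m$, with $u_i\le w+i$, such that row $u_i$ depends on the earlier rows when restricted to $Q_i$. There are at most $n^m$ choices. Fix one.

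Reveal the upper triangle of $\Gamma$ row by row. On reaching $u_i$, let $L$ be the kernel of $\Gamma[\{u:u<u_i\},Q_i]$. The new row must be orthogonal to $L$. We stop if the rows already revealed violate $\mathcal P$ or the rank bound. Otherwise $\dim L\ge|Q_i|-w=m-i$, and there are two cases.

* If fewer than $n/3$ rows precede $u_i$, then $\dim L\ge w-n/3\ge n/7$. By (F1), the conditional probability of orthogonality is at most $q^{n/7}\le2^{-m}$.
* Otherwise, the vectors of weight at most $\delta n$ in $L$ span fewer than $d$ dimensions. So $L$ has a subspace of dimension $\max(m-i-d,0)$ whose nonzero vectors all have weight above $\delta n$. By (F2), the conditional probability is at most $2^{d+1-(m-i)}$.

The $m$ cuts depend only on the set of the first $w$ vertices and the sequence of the next $m$. There are at most $2^nn^m$ such choices. Hence
$$\Pr[\mathcal P\text{ and }\operatorname{lrw}\le w]\le 2^n\,n^{2m}\,2^{(d+1)m-\binom m2}=o(1),$$
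because $\binom m2\ge n+3\sqrt{2n}\log n-O(\sqrt n)$. This proves the lower bound.

### B. Upper bound

We need the following equidistribution statement, proved in Appendix C.

**Lemma 5.** There is an integer $C_0=C_0(p)$ with the following property. Let $k\in\{1,2\}$, and let $\Phi_1,\dots,\Phi_k$ be square matrices whose nontrivial combinations all have rank at least $C_0m$. Let $r_1,\dots,r_m$ be independent Bernoulli($p$) vectors. Then the bits $r_u^T\Phi_jr_v$, for $u<v$ and $j\le k$, take any prescribed values with probability
$$(1+o(1))\,2^{-k\binom m2},$$
uniformly as $m\to\infty$.

Let $m\le\sqrt{2n}$, to be chosen below. Fix an ordered set $M$ of $m$ vertices and put $V_0=V\setminus M$. Call a bisection $\pi=(A,B)$ of $V_0$ *regular* if $\operatorname{rank}\Gamma[A,B]\ge w-s$. By Eq. (4) and Markov's inequality, w.h.p. at least half of the $\binom{2w}{w}$ bisections are regular. Condition on such a graph inside $V_0$, and on the graph inside $M$. The adjacency vectors $r_u\in\mathbb F_2^{V_0}$ of the vertices $u\in M$ remain independent Bernoulli vectors.

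For each regular $\pi$, choose $A_0\subseteq A$ and $B_0\subseteq B$, of equal size at least $w-s$, with $\Gamma[A_0,B_0]$ invertible. Let $\Phi_\pi$ be the $V_0\times V_0$ matrix that equals $\Gamma[A_0,B_0]^{-1}$ on $B_0\times A_0$ and vanishes elsewhere. Define the event
$$\mathcal E_\pi:\qquad r_u^T\Phi_\pi r_v=\Gamma_{uv}\quad\text{for all }u<v\text{ in }M.$$

Suppose $\mathcal E_\pi$ holds, and order the subgraph on $A_0\cup M\cup B_0$ as $A_0$, then $M$, then $B_0$. At every cut through $M$, the Schur complement of $\Gamma[A_0,B_0]$ vanishes, so the cut has rank $|A_0|\le w$. Every other cut has at most $|A_0|$ vertices on one side. Inserting the remaining vertices, of which there are at most $2s$, raises the width by at most $2s$. So $\mathcal E_\pi$ implies $\operatorname{lrw}\le w+2s$.

It remains to show that some $\mathcal E_\pi$ occurs. Let $\pi'=(A',B')$ be another regular bisection. The rows $B_0$ of $\Phi_\pi$ are independent, and the rows of $\Phi_{\pi'}$ outside $B'$ vanish. Thus
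$$\operatorname{rank}(\Phi_\pi+\Phi_{\pi'})\ge|B\setminus B'|-s.$$
Greedily choose a family $\mathcal F$ of regular bisections with $|B\setminus B'|\ge C_0m+s$ for every pair. Each choice excludes at most $n^{2(C_0m+s)}$ bisections. Hence $|\mathcal F|\ge2^{n-K\sqrt n\log n}$ for a constant $K$ that does not depend on $m$.

Take $m=\sqrt{2n}-K\log n+O(1)$, and let $Z$ count the $\pi\in\mathcal F$ for which $\mathcal E_\pi$ holds. Each $\Phi_\pi$ has rank at least $w-s\ge C_0m$. Lemma 5 gives
$$\mathbb EZ=(1+o(1))\,|\mathcal F|\,2^{-\binom m2}\to\infty,\qquad \mathbb EZ^2\le\mathbb EZ+(1+o(1))(\mathbb EZ)^2.$$
By Chebyshev's inequality, $Z>0$ w.h.p. This completes the proof of Theorem 4. ∎

### C. Comparison with a random ordering

By Eq. (4), a random ordering has width $n/2-O(\log n)$ w.h.p. The optimal relative reduction is therefore $(1+o(1))\sqrt{2/n}$, whatever the fixed density $p$. In particular, no algorithm can maintain the 30% reduction of Ref. [6] as $n$ grows with $p$ fixed. The theorem is asymptotic and makes no numerical prediction for small graphs.

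## V. Application to Prominent Graph State Families

### A. RHG lattice

**Theorem 6.** Let $1\le a\le b\le c$ and $t=\max(0,a+b-c)$. Then
$$\operatorname{lrw}(\mathrm{RHG}(a,b,c))=2ab+a+b-\lfloor t^2/2\rfloor,$$
and `diagonal_sweep` attains this value.

For the $L\times L\times L$ lattice this gives $\lceil3L^2/2\rceil+2L$ emitters. Table I lists the benchmark lattices on which the theorem improves all four heuristics of Ref. [6]. The other thirteen lattices tabulated there have $t\le1$, and the best reported count equals $2ab+a+b$. Those counts are therefore optimal.

**Table I.** Number of emitters. The counts for Ref. [5] are as quoted in Ref. [6]. The last column evaluates Theorem 6.

| $(a,b,c)$ | Photons | Ref. [5] | Best in Ref. [6] | Optimum |
|---|---|---|---|---|
| (2,2,2) | 90 | 12 | 11 | **10** |
| (2,3,3) | 179 | 17 | 17 | **15** |
| (3,3,3) | 252 | 21 | 21 | **20** |
| (2,4,4) | 298 | – | 22 | **20** |
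| (3,3,4) | 325 | – | 24 | **22** |
| (3,4,4) | 419 | – | 28 | **27** |

The lower bound combines Lemma 2(a) with an isoperimetric inequality for one layer, proved in Appendix B. Write $\epsilon_z=z\bmod2$.

**Lemma 7.** Let $S$ be sorted along $x$ and along $y$, and let $1\le k\le a$. If $|E_z|$ and $|\bar E_z|$ both exceed $k(k-1)$, then $\rho_z\ge k+\epsilon_z$.

*Proof of Theorem 6.* Proposition 3 gives the upper bound.

For the lower bound, take an optimal ordering and apply `line_sort` repeatedly along the three axes. Every application that changes the ordering lowers the integer $\sum_S\sum_{(x,y,z)\in S}(x+y+z)$, where $S$ runs over the prefixes. The process therefore stops. By Theorem 1, it ends at an optimal ordering whose prefixes are sorted along all three axes.

*Thresholds.* Put $\tau=\max(t,1)$, so that $\tau\le a$ and $\tau+c\ge a+b$. For $0\le i\le c$, define
$$\theta_i=\sum_{j=0}^{\tau+i-1}\min(a,\lceil j/2\rceil)+\lfloor i/2\rfloor,\qquad k_i=\min\bigl(a,\lceil(\tau+i)/2\rceil\bigr).$$
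The identity $\sum_{j<\sigma}\lceil j/2\rceil=\lfloor\sigma^2/4\rfloor$ gives
$$2\theta_0=\lfloor t^2/2\rfloor,\qquad \theta_{i+1}-\theta_i=k_i+\epsilon_i,\qquad \theta_i\ge k_i(k_i-1), \tag{5}$$
where the inequality uses $\tau+i\ge2k_i-1$. Keeping only the terms with $j<a+b$, we also get
$$\theta_c\ge a^2+(b-a)a+\lfloor c/2\rfloor=ab+\lfloor c/2\rfloor. \tag{6}$$

*Choice of the prefix.* We claim that some prefix satisfies, in the middle layer $z=c$,
$$\mu_c\le\theta_c,\qquad\bar\mu_c\le\theta_c,\qquad|E_c|>a(a-1),\qquad|\bar E_c|>a(a-1). \tag{7}$$
Take the shortest prefix satisfying the second and third conditions. The full vertex set satisfies them and the empty set does not. Both quantities change by at most one per step, so one of two cases occurs.

* Suppose $|E_c|=a(a-1)+1$. Then $\mu_c\le|E_c|\le ab\le\theta_c$. Also $|\bar E_c|>a(a-1)$, because $N\ge2a^2+2a$.
* Suppose $\bar\mu_c=\theta_c$. Then $|\bar E_c|\ge\theta_c>a(a-1)$, so Lemma 7 gives $\rho_c\ge a+\epsilon_c$. By Eq. (6) and $c\ge b$,
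$$2\theta_c\ge2ab+b-\epsilon_c\ge N-\rho_c.$$
Hence $\mu_c=N-\rho_c-\theta_c\le\theta_c$.

This proves the claim. Fix such a prefix $S$.

*Counting the layers.* Let $r$ be the largest $z\in[c,2c]$ with $\mu_z\le\theta_{2c-z}$. It exists by Eq. (7). For $z>r$, put $i=2c-z$. Then
$$|E_z|\ge\mu_z>\theta_i\ge k_i(k_i-1),\qquad|\bar E_z|\ge|\bar E_c|>a(a-1)\ge k_i(k_i-1).$$
Lemma 7 and Eq. (5) give $\rho_z\ge k_i+\epsilon_i=\theta_{i+1}-\theta_i$. Summing over $z>r$,
$$\sum_{z>r}\rho_z\ge\theta_{2c-r}-\theta_0\ge\mu_r-\theta_0.$$
Symmetrically, let $l$ be the smallest $z\in[0,c]$ with $\bar\mu_z\le\theta_z$. Then $\sum_{z<l}\rho_z\ge\bar\mu_l-\theta_0$. Lemma 2(a) now yields
$$\operatorname{cutrk}(S)\ge N-2\theta_0=N-\lfloor t^2/2\rfloor.\qquad∎$$

### B. Quantum error correcting codes

The same tools settle sufficiently long foliations of other CSS codes.

**Corollary 8.** Suppose that $N\ge2$ and that the Tanner graph of all checks of $H_0$ and $H_1$ together is connected. If $c\ge3N$, the foliated graph state needs exactly $N$ emitters.

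*Proof.* Emitting layer by layer satisfies the hypothesis of Lemma 2(b), so $N$ emitters suffice.

Conversely, take an optimal ordering with sorted prefixes, and a prefix with $|E_c|=1$. If $E_0=\Omega$ and $E_{2c}=\emptyset$, then Eq. (2) gives cut-rank at least $N$. Otherwise, $c+1$ consecutive layers have $\emptyset\ne E_z\ne\Omega$.

Consider two such layers $z$ and $z+1$. Either $E_z\ne E_{z+1}$, or connectivity forces $\rho_z+\rho_{z+1}\ge1$. In both cases, Eq. (2) gives $\gamma_{z-1}+\gamma_z+\gamma_{z+1}\ge1$. Since $c\ge3N$, there are $N$ disjoint triples of this kind. ∎

## VI. Conclusion

We have determined the minimum number of emitters exactly for all RHG lattices, and up to an additive $O(\log n)$ for random graphs of fixed density. On RHG lattices, the optimal ordering requires no search and improves on the reported heuristic counts. The compression theorem behind it applies to every foliated CSS code as in Definition 2.

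Some questions remain open. The ordering in Theorem 4 comes from an existence argument, and we do not know whether a saving of order $\sqrt n$ can be found in polynomial time. We have also optimized only the number of emitters, and make no claim about gate counts. The ties left free by `diagonal_sweep` could be used to reduce these with the methods of Refs. [4,5].

## Appendix A: Proof of Theorem 1

The foliated graph is bipartite. Let $V_1$ be the class consisting of the checks in even layers and the data qubits in odd layers. Let $\kappa(S)$ be the dimension of the space of vectors $\varphi\in\mathbb F_2^{V_1}$ such that both $\varphi$ and $\Gamma\varphi$ are supported in $S$. Applying rank–nullity to the two blocks of the cut matrix gives
$$\operatorname{cutrk}(S)=|V_1|-\kappa(S)-\kappa(\bar S).$$
It suffices to prove that $\kappa(S)\le\kappa(S^\downarrow)$ for all $S$. Indeed, $z\mapsto2c-z$ is an automorphism preserving $V_1$, so moving a set to the top of each line does not decrease $\kappa$ either. This is what happens to $\bar S$.

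For $J,K\subseteq\Omega$, a set $Y$ of rows of $H_1$, and a set $X$ of rows of $H_0$, define
$$\alpha(J,Y)=\dim\{g:\operatorname{supp}g\subseteq J,\ \operatorname{supp}H_1g\subseteq Y\},$$
$$\beta(K,X)=\dim\{u:\operatorname{supp}u\subseteq X,\ \operatorname{supp}H_0^Tu\subseteq K\}.$$
The dimension formula for a sum of subspaces shows that both functions are supermodular:
$$\alpha(J,Y)+\alpha(J',Y')\le\alpha(J\cup J',Y\cup Y')+\alpha(J\cap J',Y\cap Y'), \tag{A1}$$
and likewise for $\beta$. The CSS condition gives an exchange inequality between them:
$$\alpha(J,Y)+\beta(K,X)\le\alpha(J\cup K,Y)+\beta(J\cap K,X). \tag{A2}$$
To prove it, consider the map $(g,u)\mapsto g+H_0^Tu$ on the direct sum of the two spaces on the left. Since $H_1H_0^T=0$, its image lies in the first space on the right. An element of its kernel is determined by $u$, and has $H_0^Tu=g$ supported in $J\cap K$.

**Step 1: an upper bound on $\kappa(S)$.** Write $\varphi=(u_0,g_1,u_2,\dots,g_{2c-1},u_{2c})$ by layers, and set $g_{-1}=g_{2c+1}=0$. The vector $\Gamma\varphi$ equals $H_1g_{2j-1}$ in layer $2j-1$. In layer $2j$ it equals
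$$w_{2j}=H_0^Tu_{2j}+g_{2j-1}+g_{2j+1}.$$
The partial sums $U_j=\sum_{i\le j}u_{2i}$ and $W_j=\sum_{i\le j}w_{2i}$ satisfy $W_j=H_0^TU_j+g_{2j+1}$, so they determine $\varphi$.

Put $K_0=\bigcup_iE_{2i}$ and $\hat X_0=\bigcup_iX_{2i}$. For $1\le j\le c$, put
$$\hat E_j=E_{2j}\cap\bigcup_{i<j}E_{2i},\qquad\hat X_j=X_{2j}\cap\bigcup_{i<j}X_{2i},$$
$$K_j=\hat E_j\cup E_{2j-1},\qquad J_j=\hat E_j\cap E_{2j-1},\qquad Y_j=X_{2j-1}.$$
On the space counted by $\kappa(S)$, impose in turn the conditions $U_c=0$, $U_{c-1}=0$, $W_{c-1}=0$, …, $U_0=0$, $W_0=0$. At the end only $\varphi=0$ remains. We bound the dimension lost at each step.

* The vector $U_c$ is supported in $\hat X_0$, and $H_0^TU_c=W_c$ is supported in $K_0$. The first condition costs at most $\beta(K_0,\hat X_0)$ dimensions and forces $W_c=0$.
* If $U_j=W_j=0$, then $U_{j-1}=u_{2j}$ is supported in $\hat X_j$, and $W_{j-1}=w_{2j}$ is supported in $\hat E_j$. So $H_0^TU_{j-1}=W_{j-1}+g_{2j-1}$ is supported in $K_j$. The condition $U_{j-1}=0$ costs at most $\beta(K_j,\hat X_j)$.
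* If also $U_{j-1}=0$, then $W_{j-1}=g_{2j-1}$ is supported in $J_j$. The condition $W_{j-1}=0$ costs at most $\alpha(J_j,Y_j)$.

Therefore
$$\kappa(S)\le\sum_{j=0}^c\beta(K_j,\hat X_j)+\sum_{j=1}^c\alpha(J_j,Y_j). \tag{A3}$$
Each check occurs in these lists as often as $S$ meets its line. For $e\in\Omega$, let $k(e)$ count the sets $K_j$ containing $e$, and let $m(e)$ count the sets $J_j$ containing $e$. Then $k(e)+m(e)$ is the number of qubits of $S$ on the line of $e$. Since $J_j\subseteq K_j\cap K_0$, we also have
$$k(e)>m(e)\quad\text{or}\quad k(e)=m(e)=0. \tag{A4}$$

**Step 2: rearrangement.** By Eq. (A1), we may replace two terms of the same kind by their union and intersection, with the union at the lower index. This does not decrease the right side of Eq. (A3) and preserves all multiplicities. Repeating it makes the lists $(K_j,\hat X_j)$ and $(J_j,Y_j)$ decreasing under inclusion.

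If now $K_{j+1}\not\subseteq J_j$ for some $1\le j<c$, use Eq. (A2) to replace $(J_j,K_{j+1})$ by $(J_j\cup K_{j+1},J_j\cap K_{j+1})$. Then make the lists decreasing again. An element that moves had $k(e)\ge j+2$ and $m(e)\le j-1$. Its pair $(k,m)$ becomes $(k-1,m+1)$, so Eq. (A4) and the sum $k+m$ are preserved. Each round increases $\sum_em(e)$, so the process stops.

At the end, every $e$ that occurs has $k(e)-m(e)\in\{1,2\}$, since otherwise $j=m(e)+1$ would allow another round. The sequence $K_0,K_1,J_1,K_2,J_2,\dots,K_c,J_c$ is therefore decreasing. Having the right multiplicities, it equals the sequence $E_0^\downarrow,\dots,E_{2c}^\downarrow$ of the set $S^\downarrow$. The check sets are likewise those of $S^\downarrow$. Thus
$$\kappa(S)\le\beta(E_0^\downarrow,X_0^\downarrow)+\sum_{j=1}^c\Bigl[\beta(E_{2j-1}^\downarrow,X_{2j}^\downarrow)+\alpha(E_{2j}^\downarrow,X_{2j-1}^\downarrow)\Bigr]. \tag{A5}$$

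**Step 3: the sorted set attains the bound.** Each space on the right of Eq. (A5) gives vectors counted by $\kappa(S^\downarrow)$, as follows. All components not mentioned are zero.

* For $u$ in the first space, take $u_0=u$.
* For $u$ in the $j$-th $\beta$-space, take $u_{2j}=u_{2j-2}=u$ and $g_{2j-1}=H_0^Tu$. Then $\Gamma\varphi=0$.
* For $g$ in the $j$-th $\alpha$-space, take $g_{2j-1}=g$.

The support conditions hold because $S^\downarrow$ is sorted. The highest nonzero layer is $0$, $2j$ or $2j-1$, respectively, and the component there is $u$ or $g$ itself. These families are thus independent, and the right side of Eq. (A5) is at most $\kappa(S^\downarrow)$. ∎

## Appendix B: Proof of Lemma 7

Work in layer $z$ and put $\epsilon=\epsilon_z$. The data qubits are the points with $x+y$ odd. The checks are the points with $x\equiv y\equiv1-\epsilon\pmod2$.

The set $E_z$ is closed downward in the coordinatewise order on data qubits. Indeed, if $(x',y')\le(x,y)$ are data qubits, then at least one of $(x,y')$ and $(x',y)$ is a qubit of the layer. Sortedness along the two axes then applies.

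Call a check *mixed* if it has neighbors in both $E_z$ and $\bar E_z$. We first show that $\rho_z$ is at least the number of mixed checks. By sortedness, a check in $\bar X_z$ can meet $E_z$ only in a neighbor with smaller $x+y$. Any other check adjacent to that neighbor has still smaller $x+y$. Selecting one such neighbor for each check gives a triangular submatrix with unit diagonal. So $\rho_z^+$ is at least the number of mixed checks in $\bar X_z$. Symmetrically, $\rho_z^-$ is at least the number of mixed checks in $X_z$.

Suppose now that there are fewer than $k+\epsilon$ mixed checks. The checks form $a+\epsilon$ columns and $b+\epsilon$ rows. So some column $x=x_0$ and some row $y=y_0$ contain no mixed check. Consecutive checks share a data qubit, and this row and column share a check. Hence all data qubits adjacent to their checks lie on the same side of the cut. After reflecting the layer and exchanging $S$ with $\bar S$ if necessary, we may assume that they lie in $\bar E_z$.

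A data qubit $(x,y)$ with $x\ge x_0$ dominates one of these qubits, namely $(x_0,y)$ or $(x_0+1,y)$. The same holds if $y\ge y_0$. Thus every $(x,y)\in E_z$ has $x<x_0$ and $y<y_0$.

Take $(x,y)\in E_z$ and write $x+y=2j-1$. The rest of the argument is symmetric in the two axes, so assume $x\equiv1-\epsilon\pmod 2$. Consider the following straight segments of checks:

* from $(x',y+1)$ to $(x',y_0)$, for each $x'\le x$ with $x'\equiv x\pmod2$;
* from $(x,y')$ to $(x_0,y')$, for each $y'<y$ with $y'\not\equiv y\pmod2$.

They are pairwise disjoint, and their number is $\lfloor x/2\rfloor+1+\lceil y/2\rceil=j+\epsilon$. Each starts at a check adjacent to $E_z$ and ends at a check that is not. The last check on the segment that is adjacent to $E_z$ is mixed. Therefore $j+\epsilon<k+\epsilon$, that is, $j\le k-1$.

At most $2j$ data qubits have $x+y=2j-1$. So $|E_z|\le\sum_{j\le k-1}2j=k(k-1)$, contrary to the hypothesis. ∎

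## Appendix C: Proof of Lemma 5

Put $R=C_0m$ and $\xi=8^{-m}$. Choose $C_0$ so large that
$$4^m\eta^{\delta R}\le\xi,\qquad 4^m\bigl(2^{h_2(\delta)}q\bigr)^R\le\xi.$$
Call an index set $U$ *good* if every nontrivial combination of the vectors $r_u^T\Phi_j$, for $u\in U$ and $j\le k$, has weight above $\delta R$. The empty set is good.

Reveal $r_1,\dots,r_m$ in order. When $r_v$ is revealed and $U\subseteq\{1,\dots,v-1\}$ is good, two estimates hold conditionally on the past.

1. The $k|U|$ prescribed conditions between $U$ and $v$ hold with probability $2^{-k|U|}(1+\zeta)$, where $|\zeta|\le\xi$. This is (F2).
2. The set $U\cup\{v\}$ fails to be good with probability at most $\xi$.

For the second estimate, there are at most $4^m$ combinations involving $r_v$. Each has the form $r_v^T\Phi+f$, with $f$ fixed and $\operatorname{rank}\Phi\ge R$. Restrict it to $R$ independent columns of $\Phi$. There are at most $2^{h_2(\delta)R}$ patterns of weight at most $\delta R$, and each has probability at most $q^R$ by (F1).

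For the lower bound, require that $\{1,\dots,v\}$ stay good at every step. The probability that all conditions hold is then at least
$$\prod_{v=1}^m\Bigl(2^{-k(v-1)}(1-\xi)-\xi\Bigr)\ge2^{-k\binom m2}\bigl(1-2^{1-m}\bigr)^m.$$

For the upper bound, keep an index if the set of kept indices stays good, and discard it otherwise. Ignore all conditions involving a discarded index. A given discarded set of size $i$ contributes at most
$$\xi^i(1+\xi)^m\,2^{-k\binom{m-i}2}\le(4^m\xi)^i(1+\xi)^m\,2^{-k\binom m2}.$$
Summing over all discarded sets gives $(1+2^{-m})^m(1+\xi)^m\,2^{-k\binom m2}$. Both bounds are $(1+o(1))\,2^{-k\binom m2}$. ∎

## References

[1] M. Hein, J. Eisert and H. J. Briegel, *Multiparty entanglement in graph states*, Phys. Rev. A **69**, 062311 (2004).

[2] N. H. Lindner and T. Rudolph, *Proposal for pulsed on-demand sources of photonic cluster state strings*, Phys. Rev. Lett. **103**, 113602 (2009).

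[3] B. Li, S. E. Economou and E. Barnes, *Photonic resource state generation from a minimal number of quantum emitters*, npj Quantum Inf. **8**, 11 (2022).

[4] E. Takou, E. Barnes and S. E. Economou, *Optimization complexity and resource minimization of emitter-based photonic graph state generation protocols*, npj Quantum Inf. **11**, 108 (2025).

[5] S. Ghanbari and H.-K. Lo, *Cost-aware photonic graph state generation: a graphical framework*, arXiv:2509.22777.

[6] K.-R. Revis, N. T. Ottink, P.-E. Emeriau and P. Hilaire, *Generation of photonic graph states with minimal number of quantum emitters*, arXiv:2609.30400.

[7] R. Raussendorf, J. Harrington and K. Goyal, *A fault-tolerant one-way quantum computer*, Ann. Phys. **321**, 2242 (2006).

[8] B. Bollobás and I. Leader, *Compressions and isoperimetric inequalities*, J. Combin. Theory Ser. A **56**, 47 (1991).

[9] C. H. FitzGerald, *Optimal indexing of the vertices of graphs*, Math. Comp. **28**, 825 (1974).

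[10] Y. Otachi and R. Suda, *Bandwidth and pathwidth of three-dimensional grids*, arXiv:1101.0964.

[11] V. Jelínek, *The rank-width of the square grid*, Discrete Appl. Math. **158**, 841 (2010).

[12] A. Bolt, G. Duclos-Cianci, D. Poulin and T. M. Stace, *Foliated quantum error-correcting codes*, Phys. Rev. Lett. **117**, 070501 (2016).

[13] C. Lee, J. Lee and S. Oum, *Rank-width of random graphs*, arXiv:1001.0461.
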